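\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\field}{\mathbf{k}}
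\newcommand{\id}{\mathrm{id}}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\title[Codomains and neighbourhoods via the Yoneda lemma]{Frobenius and Spherical
Codomains and Neighbourhoods via the Yoneda Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hochenegger and Meachan proved that a functor with both adjoints, whose cotwist
vanishes or is invertible, becomes Frobenius or spherical on a largest
triangulated subcategory of its codomain. We give a short proof which treats
the two cases together and consists of one diagram chase and the Yoneda lemma.
The same argument yields their theorem on Frobenius and spherical
neighbourhoods.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\sF\colon\cA\to\cB$ be an exact functor between triangulated categories
with adjoints $\sL\dashv\sF\dashv\sR$. Its \emph{cotwist} $\sC$ is obtained by
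completing the unit $\eta$ of $\sF\dashv\sR$ to a triangle
\[
\sC\to\id_\cA\xra{\eta}\sR\sF\xra{\gamma}\sC[1].
\]
Hochenegger and Meachan \cite{HM20} single out two kinds of such functors. Each
comes with an autoequivalence $\sK$ of $\cA$ and a natural transformation
$\theta\colon\sR\sF\to\sK$:
\begin{enumerate}
\item $\sF$ is \emph{exceptional} if $\sC=0$, that is, if $\sF$ is fully
faithful;\\ here we put $\sK\coloneqq\id_\cA$ and $\theta\coloneqq\eta^{-1}$;
\item $\sF$ is \emph{spherelike} if $\sC$ is an autoequivalence;\\
here we put $\sK\coloneqq\sC[1]$ and $\theta\coloneqq\gamma$.
\end{enumerate}
If there is some natural isomorphism $\sR\simeq\sK\sL$, then $\sF$ is called
\emph{exceptionally Frobenius} in the first case and \emph{spherical} in the
second. Whether or not there is one, the unit $\lambda\colon\id_\cB\to\sF\sL$
provides a canonical map
\[
\varphi\colon\sR\xra{\sR\lambda}\sR\sF\sL\xra{\theta\sL}\sK\sL.
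\]
Write $\sQ B$ for the cocone of $\varphi_B$. The \emph{Frobenius} or
\emph{spherical codomain} of $\sF$ is the full subcategory
\[
\cB_\sF\coloneqq\{B\in\cB\mid\sQ B=0\}
=\{B\in\cB\mid\varphi_B\text{ is an isomorphism}\}.
\]

\begin{theoremalpha}[{\cite[Thm.~A]{HM20}}]\label{thm:A}
Suppose that $\sF$ is exceptional (resp.\ spherelike). Then $\cB_\sF$ is a
triangulated subcategory containing $\im\sF$, and the corestriction
$\sF|^{\cB_\sF}\colon\cA\to\cB_\sF$ is exceptionally Frobenius (resp.\
spherical). Every full triangulated subcategory of $\cB$ with these properties
is contained in $\cB_\sF$.
\end{theoremalpha}

The theorem has a companion for a single object $A\in\cA$. The \emph{Frobenius}
or \emph{spherical neighbourhood} of $\sF A$ is the full subcategory
\[
\cB_{\sF A}\coloneqq\{B\in\cB\mid\Hom^*(A,\sQ B)=0\}.
\]

\begin{theoremalpha}[{\cite[Thm.~B]{HM20}}]\label{thm:B}
Suppose that $\sF$ is exceptional (resp.\ spherelike) and that $\cA$ has a
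Serre functor $\sS_\cA$. For $A\in\cA$ let $Y$ be the object $\sF\sS_\cA A$
(resp.\ $\sF\sS_\cA\sC^{-1}A[-1]$). Then $\cB_{\sF A}$ is the largest full
triangulated subcategory of $\cB$ which contains $\sF A$ and $Y$ and in which
$Y$ is a Serre dual of $\sF A$.
\end{theoremalpha}

The purpose of this article is to give a simpler proof of these theorems. We
replace $\varphi$ by the maps
\[
\Phi_{B,X}\colon\Hom(B,\sF X)\to\Hom(\sR B,\sK X),\qquad
f\mapsto\theta_X\circ\sR f,
\]
in which the left adjoint no longer appears. The proof then has two steps:
\begin{enumerate}
\item[(1)] $\Phi_{B,X}$ is bijective for $B\in\im\sF$. This is a short chase in
the triangle of the unit; see Proposition~\ref{prop:image}.
\item[(2)] On any competing subcategory, $\Phi_{-,X}$ is a map between functors
represented by $\sF X$. By (1) it is bijective at $\sF X$, so by Yoneda it is
bijective everywhere; see Lemma~\ref{lem:yoneda}.
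\end{enumerate}
Letting $X$ vary gives Theorem~\ref{thm:A}, and one particular $X$ gives
Theorem~\ref{thm:B}. This is done in Sections~\ref{sec:codomains}
and~\ref{sec:neighbourhoods}. The proofs use no result from the theory of
spherical functors, no twist, dual twist or dual cotwist, and no enhancement.

Both theorems go back to the spherical subcategories of spherelike objects,
found by Hochenegger, Kalck and Ploog \cite{HKP16}. In \cite{HM20} the two
cases are proved separately, and the spherelike case rests on two results of
Meachan \cite{Mea21}. Steps (1) and (2) take the place of these results, so the
statements below are essentially known and our contribution is the argument.
Section~\ref{sec:comparison} contains the comparison and further credits.

\subsection*{Conventions}
The categories $\cA$ and $\cB$ are linear over a field $\field$, functors
between them are exact and linear, and $(-)^\vee$ is the $\field$-dual. We put
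$\Hom^*(A,A')=\bigoplus_n\Hom(A,A'[n])$. A \emph{Serre dual} of an object $A$
in a given category is an object of that category which represents
$\Hom(A,-)^\vee$.

The cotwist is usually constructed with the help of an enhancement. We use only
the outcome: an exact functor $\sC$ and a morphism of exact functors
$\gamma\colon\sR\sF\to\sC[1]$ such that $\eta_X$ and $\gamma_X$ are consecutive
maps in an exact triangle for every $X\in\cA$.

\section{Preliminaries}

From now on $\sF\colon\cA\to\cB$ is exceptional or spherelike, and $\sK$,
$\theta$, $\varphi$, $\Phi$ are as in the introduction.

\subsection{Functors with both adjoints}

Let $\varepsilon\colon\sF\sR\to\id_\cB$ be the counit. We write the adjunction
$\sF\dashv\sR$ as
\[
\Hom(\sF A,B)\xra{\sim}\Hom(A,\sR B),\qquad
f\mapsto f^\flat\coloneqq\sR f\circ\eta_A,
\]
with inverse $u\mapsto\varepsilon_B\circ\sF u$. For $g\colon A\to X$ in $\cA$,
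naturality of $\eta$ and $\theta$ says that
\begin{equation}\label{eq:natural}
(\sF g)^\flat=\eta_X\circ g
\qquad\text{and}\qquad
\theta_X\circ\sR\sF g=\sK g\circ\theta_A.
\end{equation}
The map $\Phi_{B,X}$ is additive and natural in $B$, and it is related to
$\varphi$ as follows.

\begin{lemma}\label{lem:translate}
For $B\in\cB$ and $X\in\cA$, the map $\Phi_{B,X}$ is bijective if and only if
$\Hom(\varphi_B,\sK X)\colon\Hom(\sK\sL B,\sK X)\to\Hom(\sR B,\sK X)$ is
bijective.
\end{lemma}

\begin{proof}
The assignments $g\mapsto\sF g\circ\lambda_B$ and $g\mapsto\sK g$ identify
$\Hom(\sL B,X)$ with $\Hom(B,\sF X)$ and $\Hom(\sK\sL B,\sK X)$, respectively.
By \eqref{eq:natural},
\[
\Phi_{B,X}(\sF g\circ\lambda_B)=\theta_X\circ\sR\sF g\circ\sR\lambda_B
=\sK g\circ\theta_{\sL B}\circ\sR\lambda_B=\sK g\circ\varphi_B.\qedhere
\]
\end{proof}

\subsection{Corestriction}\label{sec:corestriction}

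Let $\cC\subset\cB$ be a full triangulated subcategory containing $\im\sF$, and
let $\sF|^\cC\colon\cA\to\cC$ be $\sF$ regarded as a functor to $\cC$. Since
$\cC$ is full, the two adjunctions restrict to
$\sL|_\cC\dashv\sF|^\cC\dashv\sR|_\cC$ with the same units. So $\sF|^\cC$ has
the same cotwist as $\sF$, and its canonical map is $\varphi|_\cC$. In
particular, $\sF|^\cC$ is exceptionally Frobenius (resp.\ spherical) if and
only if $\sR|_\cC\simeq\sK\sL|_\cC$.

\subsection{Representable functors}

The next lemma turns arbitrary isomorphisms into canonical ones.

\begin{lemma}\label{lem:yoneda}
Let $Y,Y'$ be objects of a category $\cC$, and let $t\colon\Hom(-,Y)\to H$ be a
natural transformation to a functor $H\simeq\Hom(-,Y')$. If $t_Y$ and $t_{Y'}$
are bijective, then $t$ is an isomorphism.
\end{lemma}

\begin{proof}
We may assume $H=\Hom(-,Y')$. By Yoneda, $t$ is composition with some
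$e\colon Y\to Y'$. As $t_{Y'}$ is surjective, $e\circ e'=\id_{Y'}$ for some
$e'$. Then $t_Y(e'\circ e)=e=t_Y(\id_Y)$, so $e'\circ e=\id_Y$.
\end{proof}

\section{Exceptional and spherelike functors}

\subsection{The canonical map on the image}\label{sec:image}

If $\sF$ is spherelike, then every $X\in\cA$ sits in an exact triangle
\begin{equation}\label{eq:triangle}
X\xra{\eta_X}\sR\sF X\xra{\theta_X}\sK X\xra{\delta_X}X[1].
\end{equation}
The maps $\sF\eta_X$ and $\eta_{\sR B}$ have the left inverses
$\varepsilon_{\sF X}$ and $\sR\varepsilon_B$. A triangle whose first map has a
left inverse splits, so for all $X\in\cA$ and $B\in\cB$:
\begin{equation}\label{eq:split}
\sF\delta_X=0,\qquad\text{and $\sF\theta_X$ and $\theta_{\sR B}$ are split
epimorphisms.}
\end{equation}

\begin{lemma}\label{lem:faithful}
Let $\sF$ be spherelike, and let $g$ be a morphism in $\cA$ with $\sF g=0$. If
$g$ has source $\sR B$ or target $\sK\sR B$ for some $B\in\cB$, then $g=0$.
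\end{lemma}

\begin{proof}
Choose $s\colon\sK\sR B\to\sR\sF\sR B$ with $\theta_{\sR B}\circ s=\id$.

If $g\colon\sR B\to X$, then
$\sK g=\sK g\circ\theta_{\sR B}\circ s=\theta_X\circ\sR\sF g\circ s=0$, and so
$g=0$.

If $g\colon X\to\sK\sR B$, then $s\circ g\colon X\to\sR(\sF\sR B)$ corresponds
under adjunction to $\varepsilon_{\sF\sR B}\circ\sF s\circ\sF g=0$, and so
$g=\theta_{\sR B}\circ s\circ g=0$.
\end{proof}

\begin{proposition}\label{prop:image}
Let $\sF$ be exceptional or spherelike. For all $A,X\in\cA$, the map
$\Phi=\Phi_{\sF A,X}\colon\Hom(\sF A,\sF X)\to\Hom(\sR\sF A,\sK X)$ is
bijective.
\end{proposition}

\begin{proof}
For $g\colon A\to X$ and $f\colon\sF A\to\sF X$ we have, by \eqref{eq:natural}
and by definition,
\[
\Phi(\sF g)=\sK g\circ\theta_A
\qquad\text{and}\qquad
\Phi(f)\circ\eta_A=\theta_X\circ f^\flat.
\]
If $\sF$ is exceptional, then $\sF$ and $\sK$ are fully faithful and $\theta_A$
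is invertible, so the first formula proves the claim. Now let $\sF$ be
spherelike. All factorisations below come from the exactness of
\eqref{eq:triangle}.

\emph{Surjectivity.} Let $h\colon\sR\sF A\to\sK X$. Since $\sF\delta_X=0$,
Lemma~\ref{lem:faithful} gives $\delta_X\circ h=0$. So $h\circ\eta_A$ factors
through $\theta_X$, say $h\circ\eta_A=\theta_X\circ f^\flat$. This means that
$(h-\Phi(f))\circ\eta_A=0$, so $h-\Phi(f)$ factors through $\theta_A$. As $\sK$
is full, $h-\Phi(f)=\sK g\circ\theta_A$ for some $g\colon A\to X$. Hence
$h=\Phi(f+\sF g)$.

\emph{Injectivity.} Let $\Phi(f)=0$. Then $\theta_X\circ f^\flat=0$, so
$f^\flat=\eta_X\circ g$ for some $g\colon A\to X$; that is, $f=\sF g$.
Therefore
\[
\sK(f^\flat)\circ\theta_A=\sK\eta_X\circ\sK g\circ\theta_A
=\sK\eta_X\circ\Phi(f)=0.
\]
Since $\sF\theta_A$ is an epimorphism, $\sF$ kills
$\sK(f^\flat)\colon\sK A\to\sK\sR\sF X$. Lemma~\ref{lem:faithful} gives
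$\sK(f^\flat)=0$, and hence $f=0$.
\end{proof}

\begin{example}
Let $\cA$ be the bounded derived category of finite-dimensional vector spaces
and $\sF=(-)\otimes E$, where the algebra $\Lambda=\Hom^*(E,E)$ is
two-dimensional. Then $\theta_\field$ is the projection
$\Lambda\to\Lambda/\field\cdot\id_E$, and Proposition~\ref{prop:image} says
that the pairing $(a,b)\mapsto\theta_\field(ab)$ on $\Lambda$ is perfect. The
proposition thus generalises the fact that two-dimensional algebras are
Frobenius.
\end{example}

\subsection{Frobenius and spherical codomains}\label{sec:codomains}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Every object of $\cA$ is isomorphic to some $\sK X$. So
Lemma~\ref{lem:translate} and Yoneda give
\begin{equation}\label{eq:codomain}
B\in\cB_\sF\iff\Phi_{B,X}\text{ is bijective for all }X\in\cA.
\end{equation}
Hence $\im\sF\subset\cB_\sF$ by Proposition~\ref{prop:image}. As $\varphi$ is a
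morphism of exact functors, $\cB_\sF$ is closed under shifts and, by the five
lemma, under cones. By definition, $\varphi$ restricts to an isomorphism
$\sR\simeq\sK\sL$ on $\cB_\sF$. So $\sF|^{\cB_\sF}$ is exceptionally Frobenius
(resp.\ spherical); see Section~\ref{sec:corestriction}.

For maximality, let $\cC\supset\im\sF$ be a full subcategory with any natural
isomorphism $\sR|_\cC\simeq\sK\sL|_\cC$, and let $X\in\cA$. As functors on
$\cC$,
\[
\Hom(\sR(-),\sK X)\simeq\Hom(\sK\sL(-),\sK X)\simeq\Hom(-,\sF X).
\]
Since $\Phi_{\sF X,X}$ is bijective by Proposition~\ref{prop:image},
Lemma~\ref{lem:yoneda} with $Y=Y'=\sF X$ shows that $\Phi_{B,X}$ is bijective
for all $B\in\cC$. Thus $\cC\subset\cB_\sF$ by \eqref{eq:codomain}.
\end{proof}

\begin{remark}
Maximality holds in a slightly stronger form. Suppose only that
$\sR|_\cC\simeq\sK'\sL|_\cC$ for \emph{some} autoequivalence $\sK'$ of $\cA$.
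Then $\Hom(\sR(-),\sK X)$ is represented on $\cC$ by $Y'=\sF\sK'^{-1}\sK X$.
This object lies in $\im\sF$, so Proposition~\ref{prop:image} and
Lemma~\ref{lem:yoneda} again give $\cC\subset\cB_\sF$. In particular,
$\cB_\sF$ does not depend on how the cotwist was constructed.
\end{remark}

\subsection{Frobenius and spherical neighbourhoods}\label{sec:neighbourhoods}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $X\coloneqq\sK^{-1}\sS_\cA A$. Equivalences preserve Serre duals, so
$X\cong\sS_\cA\sK^{-1}A$, and we may take $Y=\sF X$ in both cases. As $\sK X$
is a Serre dual of $A$, we have
\begin{equation}\label{eq:serre}
\Hom(\sR B,\sK X)\cong\Hom(A,\sR B)^\vee\cong\Hom(\sF A,B)^\vee,
\end{equation}
naturally in $B\in\cB$. For the same reason, $\Hom^*(A,\sQ B)$ vanishes if and
only if $\Hom^*(\sQ B,\sK X)$ does. The long exact sequence of the triangle
$\sQ B\to\sR B\to\sK\sL B$ and Lemma~\ref{lem:translate} therefore give
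\begin{equation}\label{eq:neighbourhood}
B\in\cB_{\sF A}\iff\Phi_{B[n],X}\text{ is bijective for all }n\in\mathbb{Z}.
\end{equation}
So $\cB_{\sF A}$ is triangulated by the five lemma, and it contains $\im\sF$ by
Proposition~\ref{prop:image}. By \eqref{eq:serre} and
\eqref{eq:neighbourhood}, the object $\sF X$ represents $\Hom(\sF A,-)^\vee$ on
$\cB_{\sF A}$.

For maximality, let $\cC$ be a full triangulated subcategory in which $\sF X$
is a Serre dual of $\sF A$. By \eqref{eq:serre}, $\sF X$ represents
$\Hom(\sR(-),\sK X)$ on $\cC$. As before, Proposition~\ref{prop:image} and
Lemma~\ref{lem:yoneda} show that $\Phi_{B,X}$ is bijective for all $B\in\cC$.
Since $\cC$ is closed under shifts, $\cC\subset\cB_{\sF A}$ by
\eqref{eq:neighbourhood}.
\end{proof}

\begin{remark}
Our definition of $\cB_{\sF A}$ is that of \cite[\S3.3 \& \S4.3]{HM20}. The
introduction of that paper assumes that $\cB$ has a Serre functor as well, and
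describes the same category as a left orthogonal. In the spherelike case it is
${}^\perp(\sQ^r\sS_\cA A)$, where $\sQ^r$ is right adjoint to $\sQ$; indeed,
\[
\Hom(A,\sQ B)^\vee\cong\Hom(\sQ B,\sS_\cA A)\cong\Hom(B,\sQ^r\sS_\cA A).
\]
In the exceptional case it is ${}^\perp(\sT\sS_\cB\sF A)$, where the twist
$\sT$ is right adjoint to the cocone $\sT'$ of $\lambda$; indeed,
$\sQ B\cong\sR\sT'B$ and
\[
\Hom(A,\sR\sT'B)^\vee\cong\Hom(\sT'B,\sS_\cB\sF A)
\cong\Hom(B,\sT\sS_\cB\sF A).
\]
\end{remark}

\subsection{Comparison to earlier proofs}\label{sec:comparison}

Theorem~\ref{thm:A} has two points of substance: $\varphi$ is invertible on
$\im\sF$, and an arbitrary isomorphism $\sR\simeq\sK\sL$ forces $\varphi$ to be
invertible. For exceptional functors, they are proved in
\cite[\S3.1--3.2]{HM20} using the dual twist and the dual cotwist. For
spherelike functors, \cite[\S4.1--4.2]{HM20} quotes them from Meachan
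\cite[Lem.~3.1 \& Prop.~3.2]{Mea21}, under the earlier numbers A.1 and A.2.
They are proved there for Fourier--Mukai functors between smooth projective
varieties; a dg version of the resulting criterion for sphericity is
\cite[Cor.~3.7]{Zha26}.

For the first point, Meachan shows that units and counits correspond under
adjunction, deduces that the dual cotwist triangle is left adjoint to the
cotwist triangle, and then builds an isomorphism of triangles of kernels which
contains $\varphi\sF$. By Lemma~\ref{lem:translate}, Proposition~\ref{prop:image}
is equivalent to his conclusion. Our proof involves neither the left adjoint
nor a second triangle of functors. It does not even use that $\delta$ is
natural, because Lemma~\ref{lem:faithful} removes the need for any
compatibility between connecting morphisms. The splittings \eqref{eq:split} on
which it relies are standard; see Addington \cite[\S2.3]{Add16}.

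For the second point, Meachan shows that the cone of $\varphi$, regarded as a
Fourier--Mukai functor, vanishes on the spanning class $\im\sF\cup\ker\sR$ of
\cite[\S2.4]{Add16}, where it had been observed that an arbitrary isomorphism
$\sR\simeq\sC\sL[1]$ suffices to make the twist invertible.
Lemma~\ref{lem:yoneda} needs neither a functorial cone nor a spanning class. It
applies to any full subcategory and to one $X$ at a time, which is why it
covers both kinds of functor and both theorems. The lemma itself is folklore.
Other instances of the principle that an arbitrary isomorphism can force a
canonical map to be invertible are \cite[Lem.~A1.1.1]{Joh02}, which is used in
\cite{Mea21}, and the results of \cite{Lac12}.

\end{document}
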